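# A short proof of the Bonichon–Marckert navigation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon and Marckert showed that cone navigation on a Poisson process of intensity $nf$ has a deterministic limit for length and position, uniformly in source and target, with error $n^{-\alpha}$ for every $\alpha<1/8$. We give a short proof that treats their four navigations together and yields every $\alpha<1/4$. It rests on one first-moment computation and one monotonicity inequality. It covers every case of their statement except cross Yao navigation with six or seven cones. We show that the statement is false in those two cases, and we prove a corrected version.

## 1. Results

### The model

Identify the plane with $\mathbb C$. Fix $\theta\in(0,\pi/2]$ and let $K=\{z\ne0:|\arg z|\le\theta/2\}$. A navigation is specified by two choices:

- a *height*, either $h(z)=|z|$ (**Yao**) or $h(z)=\Re z$ (**Theta**);
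- a set $U$ of directions, either the unit circle (**straight**) or the $p$-th roots of unity, where $\theta=2\pi/p$ (**cross**).

These are the navigations SY, ST, CY and CT of [1].

Let $u(w)$ maximise $\langle u,w\rangle$ over $u\in U$, with ties going to the smallest argument in $[0,2\pi)$. Given a locally finite set $S$, a source $s$ and a target $t$, put $x_0=s$. While $x_j\ne t$, put $u_j=u(t-x_j)$, and let $x_{j+1}$ be the point $x_j+u_jz$ of $S\cup\{t\}$ with $z\in K$ of least height. Ties go to the smallest $\arg z\in[-\theta/2,\theta/2]$.

Write $\Delta_j=x_{j+1}-x_j$, and let $N$ be the number of steps. Let $X(\tau)$ interpolate the $x_j$ linearly, with $X(\tau)=t$ for $\tau\ge N$.

**Constants.** The set $\{z\in K:h(z)\le r\}$ has area $\kappa r^2$, where $\kappa=\theta/2$ for Yao and $\kappa=\tan(\theta/2)$ for Theta. Let $Z$ have density $e^{-\kappa h(z)^2}$ on $K$. Put
$$b=\mathbb EZ,\qquad m_g=\mathbb E|Z|^g,\qquad q=\frac{m_1}b,\qquad b'=b\cos\frac\theta2,\qquad q'=\frac{m_1}{b'}.$$
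The height of $Z$ has mean $\frac12\sqrt{\pi/\kappa}$. Independently of the height, the argument (Yao) or slope (Theta) of $Z$ is uniform. This gives:

| | $b$ | $q$ |
|---|---|---|
| Yao | $\sqrt{2\pi}\,\theta^{-3/2}\sin(\theta/2)$ | $(\theta/2)/\sin(\theta/2)$ |
| Theta | $\frac12\sqrt{\pi/\kappa}$ | $\frac12\big(\sqrt{1+\kappa^2}+\kappa^{-1}\operatorname{arcsinh}\kappa\big)$ |

Thus $b,b',q,q'$ are the constants $\mathbf C_{\rm bis},\mathbf C_{\rm bor},\mathbf Q_{\rm bis},\mathbf Q_{\rm bor}$ of [1].

**The limit curve.** Let $D$ be a bounded open set, and let $f$ be Lipschitz on $D$ with positive infimum. Let $S$ be a Poisson process of intensity $nf$ on $D$.

Let $I$ be the last point of the ray $s+\mathbb R_+u_0$ such that $t\in I+u_0\overline K$. For straight navigation, $I=t$. The curve $\gamma=\gamma_{s,t}$ runs along $[s,I]$ at speed $b/\sqrt{f(\gamma)}$, and then along $[I,t]$ at speed $b'/\sqrt{f(\gamma)}$. It reaches $t$ at a time $T$ and stays there.

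Fix $a>0$. Call $(s,t)$ *admissible* if $[s,I]\cup[I,t]$ is at distance at least $a$ from the complement of $D$.

### Previous results

The main result of Bonichon and Marckert consists of the four theorems in [1, §§2.1–2.2]. They concern the position and length errors
$$\mathcal E_{\rm pos}=\sup_{\tau\ge0}\big|X(\tau\sqrt n)-\gamma(\tau)\big|,\qquad \mathcal E_{\rm len}=\Big|\sum_{j<N}|\Delta_j|-q|I-s|-q'|t-I|\Big|.$$
They state that for $\alpha<1/8$, $\beta>0$ and large $n$, with probability at least $1-n^{-\beta}$, both errors are below $n^{-\alpha}$ for all admissible pairs. The stated ranges are $\theta<\pi/2$ for straight Yao, $\theta\le\pi/2$ for straight Theta, and $p\ge6$ for both cross navigations. Power costs are treated in [1, §4.2].

I know of no other proof of this uniform statement. For homogeneous processes, Bose, De Carufel and Devillers [2] compute expected routing ratios in the $\Theta_6$-graph for a fixed pair. Ghosh, Jahnel and Jhawar [3] prove deviation principles for a single path with a fixed cone direction.

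### What is new

**Theorem 1.** *Consider straight Yao with $\theta<\pi/2$, straight Theta with $\theta\le\pi/2$, cross Theta with $p\ge6$, or cross Yao with $p\ge8$. Fix $g\ge0$. There is a constant $C$ such that, for every $\beta>0$ and all large $n$, the following holds with probability at least $1-n^{-\beta}$. For every admissible pair the navigation terminates, and*
$$\mathcal E_{\rm pos},\qquad\mathcal E_{\rm len},\qquad\Big|n^{(g-1)/2}\sum_{j<N}|\Delta_j|^g-m_g\int_0^Tf(\gamma(\tau))^{-g/2}\,d\tau\Big|$$
*are all at most $n^{-1/4}(\log n)^C$.*

The scale $n^{-1/4}$ is the central limit scale for $\sqrt n$ steps of size $n^{-1/2}$.

**Theorem 2.** *For cross Yao with $p\in\{6,7\}$, the length and position statements of [1] are false. They become true, with error $n^{-1/6}(\log n)^C$, when $b'$ and $q'$ are replaced by certain constants $b^*>b'$ and $q^*<q'$ that depend only on $p$.*

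The proof in [1] cuts paths into windows, compares each window with a homogeneous directed navigation, and applies a perturbed Euler scheme. The two legs of a cross path are analysed separately. Uniformity then requires a decomposition into "sections" and "black boxes", with estimates for three types of random rays. Two observations replace these steps.

1. All paths aimed near one target satisfy a common relaxed rule. The Mecke formula bounds an exponential sum over *all* sequences obeying that rule. This handles concentration, inhomogeneity and uniformity at once.
2. Every navigation is a noisy subgradient descent of the convex function $x\mapsto\max_{u\in U}\langle u,t-x\rangle$. So one monotonicity inequality handles both legs, the corner and the target.

Both tools are classical. See [4] for the Mecke formula, [5] for its use on paths in random geometric graphs, and [6] for monotone flows.

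Sections 2–4 are the complete proof of Theorem 1. Section 5 is needed only for the two false cases.

## 2. Conventions and geometry

Extend $f$ to a Lipschitz function on the plane with the same upper and lower bounds, and extend $S$ accordingly. It suffices to prove the estimates in this model. They show that the path of an admissible pair stays in $D$, and deleting unvisited points does not change a path.

Put $L=\sqrt n$ and $\ell=\log n$. **From now on, space and the time of $\gamma$ are multiplied by $L$.** The intensity becomes $\rho(x)=f(x/L)$. It is bounded above and below and is $O(1/L)$-Lipschitz. Sources and targets range over a disc $B$ centred at $0$ of radius $O(L)$, and $T=O(L)$.

Constants $c,C>0$ do not depend on $n,s,t$, and $n$ is large. We write $\tilde O(y)$ for a quantity of absolute value at most $\ell^Cy$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-\beta})$ for every $\beta$. All such bounds below are uniform, so we may intersect polynomially many of these events.

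We use the multivariate Mecke formula [4, Ch. 4]. For measurable $F\ge0$,
$$\mathbb E\sum_{y_1,\dots,y_k\in S\text{ distinct}}F\big(y,S\setminus\{y_1,\dots,y_k\}\big)=\int\mathbb EF(y,S)\prod_{i=1}^k\rho(y_i)\,dy_i .$$

The *decision domain* of step $j$ is
$$A_j=x_j+u_j\{w\in K:h(w)<h(\Delta_j/u_j)\}.$$
It contains no point of $S$. Call step $j$ *far* if $|t-x_j|\ge\ell^2$.

**Lemma 3.** *W.o.p., the following hold for all $s,t\in B$.*

*(a) The distance $|t-x_j|$ is nonincreasing and $N<\infty$. Both $x_{j+1}$ and $A_j$ lie within distance $\ell$ of $x_j$. Only $\tilde O(1)$ steps are not far.*

*(b) A far step reduces the distance to $t$ by at least $|\Delta_j|/3$.*

*(c) The decision domains of far steps are pairwise disjoint.*

*Proof.* (a) Put $d=|t-x_j|$. The angle between $\Delta_j$ and $t-x_j$ is at most $\pi/3$, so
$$|t-x_{j+1}|^2\le d^2-d|\Delta_j|+|\Delta_j|^2.\tag{1}$$
For Yao, $|\Delta_j|\le d$, so the distance does not increase.

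For Theta, $x_{j+1}$ lies in the triangle cut from the cone at the height of $t$. Let $y\ne t$ be a base corner of this triangle. The triangle $x_jty$ has angle $(\pi-\theta)/2$ at $y$, and its angle at $x_j$ is no larger. Hence $|t-y|\le d$, and $|t-x_{j+1}|\le d$ by convexity.

Equality requires either $p=6$ or straight Theta with $\theta=\pi/2$. It also requires $x_{j+1}$ to be a corner at the same height as $t$. The tie rule then gives $x_{j+1}-t=e^{i\theta}(x_j-t)$. A nonterminating path would end in a cycle of such steps, giving four cocircular points of $S$. Almost surely there are none. So all paths terminate, have distinct vertices, and stay in $3B$.

Tile the plane by squares of side $\ell^{2/3}$. By Poisson tail bounds, w.o.p. every tile meeting $4B$ contains between $1$ and $\ell^2$ points. A cone truncated at height $\ell/2$ contains a tile, and $|z|\le2h(z)$ on $K$. A disc of radius $\ell^2$ meets $\tilde O(1)$ tiles. This proves the rest of (a).

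(b) This follows from (1), since $|\Delta_j|\le d/\ell$.

(c) Suppose $w\in A_i\cap A_k$ for far steps $i<k$. Then $|x_i-x_k|\le2\ell$, so by (b) the path between these points has length at most $6\ell$. Along it, the direction to $t$ changes by $O(1/\ell)$. So for $i\le j\le k$, the angle between $u_j$ and $u_i$ is $o(1)$ (straight) or at most $\theta$ (cross).

Let $\nu=\Delta_i$ for Yao and $\nu=u_i$ for Theta. Since $w\in A_i$, we have $\langle w-x_{i+1},\nu\rangle<0$. But the angle between $\nu$ and a vector in any of the cones $u_jK$ is at most:

| straight Yao | straight Theta | cross Theta | cross Yao |
|---|---|---|---|
| $\theta+o(1)$ | $\theta/2+o(1)$ | $3\theta/2$ | $2\theta$ |

Each entry is at most $\pi/2$ under the hypotheses of Theorem 1. The vector $w-x_{i+1}=\Delta_{i+1}+\dots+\Delta_{k-1}+(w-x_k)$ is a sum of vectors in these cones. Hence $\langle w-x_{i+1},\nu\rangle\ge0$, a contradiction. ∎

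## 3. One estimate for all paths

Fix $\hat t\in B$. Put $\hat u(x)=u(\hat t-x)$, and let $Y_x=\hat u(x)Z/\sqrt{\rho(x)}$ be the ideal step from $x$ towards $\hat t$.

**Lemma 4.** *Let $\xi_j(x,z)$, $j\ge0$, be deterministic measurable real functions with $|\xi_j(x,z)|\le C(1+|z|)^C$ and $\mathbb E\,\xi_j(x,Y_x)=0$. W.o.p., for all $s,t\in B$ with $|t-\hat t|\le1/L$ and all $k\le\min(N,L\ell)$,*
$$\sum_{j<k}\xi_j(x_j,\Delta_j)=\tilde O(\sqrt L).$$

*Proof.* **Discard a few steps.** Call step $j$ *irregular* if $j=0$ or it is not far. For cross navigation, also call it irregular if $x_j$ is within $1/L$ of one of the $p$ rays across which $\hat u$ jumps. These strips have area $O(1)$ inside $3B$, so w.o.p. they contain at most $\ell^2$ points of $S\cap3B$.

Thus every path under consideration has $\tilde O(1)$ irregular steps, and they contribute $\tilde O(1)$ to the sum. The other, *regular*, steps form $\tilde O(1)$ runs of consecutive steps. It suffices to bound the sum over any such run.

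At a regular step, the angle between $u_j$ and $\hat u(x_j)$ is at most $1/L$. In the cross case it is zero.

**Relax the rule.** Let $K^\pm$ be the cones of half-angle $\theta/2\pm1/L$ about the positive real axis. For $z\in K^+$ put
$$A(x,z)=x+\hat u(x)\{w\in K^-:h(w)<(1-4/L)h(z)\}.$$
A *chain* is a sequence $y_i,\dots,y_k$ of distinct points of $S\cap3B$ such that:

- $y_{j+1}=y_j+\hat u(y_j)z_j$, with $z_j\in K^+$ and $|z_j|\le\ell$;
- the sets $A(y_j,z_j)$ are pairwise disjoint and contain no point of $S$.

This definition involves neither $s$ nor $t$.

A rotation by at most $1/L$ maps $K^-$ into $K$ and $K$ into $K^+$. It changes heights in $K^+$ by a factor between $1-2/L$ and $1+2/L$. So a regular step has $z_j\in K^+$ and $A(x_j,z_j)\subset A_j$. By Lemma 3, every run is a chain.

**Count the chains.** Fix $0\le i<k\le L\ell$ and $\lambda=\pm L^{-1/2}$. Put
$$\mathcal W=\sum_{\text{chains }y_i,\dots,y_k}\exp\Big(\lambda\sum_{j=i}^{k-1}\xi_j(y_j,y_{j+1}-y_j)\Big).$$
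Apply the Mecke formula. By disjointness, the probability that all the sets $A(y_j,z_j)$ are empty is a product. Having used this, drop the disjointness constraint and integrate over $y_k,y_{k-1},\dots,y_i$ in turn. We get
$$\mathbb E\mathcal W\le CL^2\prod_{j=i}^{k-1}\sup_xG_j(x),$$
where
$$G_j(x)=\int_{z\in K^+,\,|z|\le\ell}\rho\big(x+\hat u(x)z\big)\,e^{-\int_{A(x,z)}\rho}\,e^{\lambda\xi_j(x,\hat u(x)z)}\,dz .$$

The area of $A(x,z)$ is $\kappa h(z)^2+O(\ell^2/L)$, and $\rho=\rho(x)+O(\ell/L)$ within $2\ell$ of $x$. So the product of the first two factors in the integrand is at most
$$e^{C\ell^3/L}\,\rho(x)e^{-\kappa\rho(x)h(z)^2}.$$
On $K$, this is $e^{C\ell^3/L}$ times the density of $Z/\sqrt{\rho(x)}$.

We have $|\lambda\xi_j|\le1$ on the domain of integration, so the part outside $K$ contributes $O(\ell^2/L)$. The polynomial $1+y+y^2$ is positive everywhere and is at least $e^y$ for $|y|\le1$. Therefore
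$$G_j(x)\le e^{C\ell^3/L}\Big(\frac{C\ell^2}L+\mathbb E\big[1+\lambda\xi_j(x,Y_x)+\lambda^2\xi_j(x,Y_x)^2\big]\Big)\le e^{C'\ell^3/L}.$$

Hence $\mathbb E\mathcal W\le e^{C\ell^4}$. By Markov's inequality, w.o.p. $\mathcal W\le e^{\ell^5}$ for all $i,k$ and both signs of $\lambda$. Every chain, and hence every run, then has $|\sum\xi_j|\le\ell^5\sqrt L$. ∎

## 4. Proof of Theorem 1

### Monotonicity

Put $\sigma(x)=b/\sqrt{\rho(x)}$, so that $\mathbb EY_x=\sigma(x)\hat u(x)$. Let $\partial(w)$ be the convex hull of the maximisers of $\langle u,w\rangle$ over $u\in U$. At all but finitely many times,
$$\dot\gamma\in\sigma(\gamma)\,\partial(t-\gamma).\tag{2}$$
Indeed, on the first leg $u_0$ is a maximiser. On the second leg two adjacent directions are maximisers, and their midpoint points to $t$ and has length $\cos(\theta/2)$. At the target, $0\in\partial(0)$.

If $v\in\partial(w)$ and $v'\in\partial(w')$, then $\langle v-v',w\rangle\ge0\ge\langle v-v',w'\rangle$. Taking $w=t-x$ and $w'=t'-x'$ gives $\langle x-x',v-v'\rangle\le2|t-t'|$. Since $\sigma$ is positive, bounded and $O(1/L)$-Lipschitz,
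$$\langle x-x',\,\sigma(x)v-\sigma(x')v'\rangle\le\frac CL|x-x'|^2+C|t-t'|.\tag{3}$$

Choose a $1/L$-net of $B$ of polynomial size. By a union bound, it suffices to fix net points $\hat s,\hat t$ and treat all $s,t$ within $1/L$ of them.

Put $\hat\gamma=\gamma_{\hat s,\hat t}$. By (2) and (3), the derivative of $|\gamma-\hat\gamma|^2$ is at most $C(|\gamma-\hat\gamma|^2+1)/L$. By Gronwall's inequality, $|\gamma-\hat\gamma|=O(1)$ at all times $O(L)$.

### The number of steps

Apply Lemma 4 to $\xi_j(x,z)=|z|^g-m_g\rho(x)^{-g/2}$, for the given $g$ and for $g=1$. For $k\le\min(N,L\ell)$ we get
$$\sum_{j<k}|\Delta_j|^g=m_g\sum_{j<k}\rho(x_j)^{-g/2}+\tilde O(\sqrt L).\tag{4}$$
By Lemma 3, the path after $x_i$ has length at most $3|t-x_i|+\tilde O(1)$. So (4) with $g=1$ gives
$$k-i\le C|t-x_i|+\tilde O(\sqrt L)\qquad\text{for }i\le k\le\min(N,L\ell).\tag{5}$$
Taking $i=0$ shows that $N\le CL$. Thus (4) and (5) hold up to $k=N$.

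### Position

Put $\delta_j=x_j-\hat\gamma(j)$ and $V_j=(L+|\delta_j|^2)^{1/2}$. Lemma 4 applies to
$$\xi_j(x,z)=\frac{\langle x-\hat\gamma(j),\,z-\sigma(x)\hat u(x)\rangle}{(L+|x-\hat\gamma(j)|^2)^{1/2}}.$$
For $\tau\in[j,j+1]$ we have $x_j-\hat\gamma(\tau)=\delta_j+O(1)$. So (2) and (3), with both targets equal to $\hat t$, give
$$\big\langle\delta_j,\ \sigma(x_j)\hat u(x_j)-(\hat\gamma(j+1)-\hat\gamma(j))\big\rangle\le C+\frac CL|\delta_j|^2=\frac CLV_j^2.$$
Consequently
$$V_{j+1}-V_j\le\frac{V_{j+1}^2-V_j^2}{2V_j}=\frac{\langle\delta_j,\delta_{j+1}-\delta_j\rangle}{V_j}+\frac{|\delta_{j+1}-\delta_j|^2}{2V_j}\le\xi_j(x_j,\Delta_j)+\frac CLV_j+\frac{C\ell^2}{\sqrt L}.$$
Summing and using Lemma 4 gives $V_k\le\tilde O(\sqrt L)+\frac CL\sum_{j<k}V_j$ for $k\le N\le CL$. By the discrete Gronwall inequality, $V_k=\tilde O(\sqrt L)$.

Interpolating and replacing $\hat\gamma$ by $\gamma$ cost $O(\ell)$. After time $N$ we have $X=t$, and $|t-\gamma|$ is nonincreasing. Therefore
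$$\sup_{\tau\ge0}|X(\tau)-\gamma(\tau)|=\tilde O(\sqrt L).\tag{6}$$

### Length and costs

Before time $T$, the distance $|t-\gamma|$ decreases at rate at least $c$. So if $N\le T$, then $T-N\le C|x_N-\gamma(N)|$. If $N>T$, apply (5) with $k=N$ and $i=\lceil T\rceil$, noting that $\gamma(i)=t$. In both cases (6) gives $N=T+\tilde O(\sqrt L)$.

The function $\rho^{-g/2}$ is bounded and $O(1/L)$-Lipschitz. Hence (4) and (6) give
$$\sum_{j<N}|\Delta_j|^g=m_g\int_0^T\rho(\gamma(\tau))^{-g/2}\,d\tau+\tilde O(\sqrt L).$$
For $g=1$ the main term is $m_1\big(|I-s|/b+|t-I|/b'\big)=q|I-s|+q'|t-I|$. Undoing the scaling proves Theorem 1. ∎

## 5. The two false cases: proof of Theorem 2

Consider cross Yao with $p\in\{6,7\}$, so that $\pi/4<\theta\le\pi/3$. In [1, §3.9], decision domains are shown to be disjoint for triangles, and the Yao case is said to be similar. But here $2\theta>\pi/2$, so after a change of direction the new cone can re-enter the previous empty sector. We show that this changes the limit. As in [3], we track the explored region and its width.

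### 5.1 The sliding walk

Rotate so that the positive real axis is a cone border. Put $K_\pm=\{re^{\pm i\psi}:r>0,\ 0\le\psi\le\theta\}$ and $W=K_+\cup K_-$. The *sliding walk* moves from $x$ to the nearest point of $S$ in $x+K_-$ if $\Im x\ge0$, and in $x+K_+$ otherwise. Until §5.3 the intensity is $1$.

Let $O_i$ be the open disc with centre $x_i$ and radius $|\Delta_i|$. Then $O_i\cap(x_{i+1}+W)\subset A_i$. To check this, normalise to $x_i=0$ and $x_{i+1}=e^{i\phi}\in K_+$. A point of $x_{i+1}+W$ outside $K_+$ has real part at least $\sin(\theta+\phi)/\sin\theta\ge1$, so it is not in $O_i$.

By the Mecke formula, the density of $(x_1,\dots,x_j)$ on feasible sequences is $\exp(-\operatorname{area}\bigcup_{i<j}A_i)$. So, given the past, the next step is taken in a fresh Poisson process with the discs $O_i$, $i<j$, removed.

Reflect so that $y=\Im x_j\ge0$. The *state* at time $j$ consists of $y$ and those discs $O_i-x_j$ that meet $W$. The states form a Markov chain. In every state, the discs miss $0$ and have centres in $-W$.

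The squared distance from a centre $-de^{i\phi}$ to $re^{-i\psi}\in K_-$ is $d^2+r^2+2dr\cos(\phi+\psi)$. So the disc can contain this point only if $\phi+\psi>\pi/2$. It then also contains the points of $K_-$ with the same $r$ and larger $\psi$.

The available angles at radius $r$ therefore form an interval $[0,\Psi(r)]$, with $\pi/6\le\Psi(r)\le\theta$. Given the state, the next step $\Delta$ satisfies
$$\mathbb P(|\Delta|>r)=e^{-\int_0^rv\Psi(v)\,dv},\qquad\mathbb E\big[\Re\Delta\bigm||\Delta|=r\big]=r\,\frac{\sin\Psi(r)}{\Psi(r)}.\tag{7}$$
In particular, $\Delta$ has uniformly Gaussian tails, and its density at available points $z$ is at least $e^{-\theta|z|^2/2}$.

### 5.2 The correct constants

We use Harris's theorem in the following form [7].

> Suppose a Markov kernel $P$ satisfies $PV\le(1-c)V+C$ for a function $V\ge1$. Suppose there is a probability measure $\nu$ such that, on each sublevel set of $V$, $P(x,\cdot)$ dominates a fixed positive multiple of $\nu$. Then there is a unique invariant law $\mu$, and $|P^kF-\mu(F)|\le C'e^{-c'k}\|F\|_\infty V$ for bounded measurable $F$.

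Let $H$ be the supremum of $y$ and the real parts of points in the discs of the state. Then
$$H_{j+1}\le\max\big\{H_j-\min(\Re\Delta_j,|\Im\Delta_j|),\ |\Delta_j|\big\}.\tag{8}$$
The tail and density bounds give $Pe^H\le(1-c)e^H+C$.

Suppose $H_j\le R$, where $R\ge1$. Consider steps with $\Re\Delta_j\in[4R,4R+1]$ and $\Im x_{j+1}\in[-1,0]$. They are available, and their density is bounded below in terms of $R$. They leave all old discs behind. Their angle is less than $\pi/6$, so the new disc also misses $x_{j+1}+W$.

So Harris's theorem applies with $V=e^H$. Under $\nu$, there are no discs and $y$ is uniform on $[0,1]$. Define
$$b^*=\mathbb E_\mu\Re\Delta,\qquad m^*=\mathbb E_\mu|\Delta|,\qquad q^*=m^*/b^*.$$
By (7), $m^*\ge m_1$ and $b^*\ge m^*\sin\theta/\theta$.

The second inequality is strict. Indeed, $\mu$ dominates a positive multiple of $\nu$, and hence of $\nu P$. Starting from $\nu$, with positive probability the step has length greater than $2$ and angle $\phi\in(\pi/2-\theta,\theta)$. This interval is nonempty because $\theta>\pi/4$. Such a step crosses the axis. The new state has a disc with $0$ on its boundary and $\phi+\theta>\pi/2$. So $\Psi(r)<\theta$ for all small $r$, and strictness follows from (7).

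Since $b'=m_1\sin\theta/\theta$ and $q'=\theta/\sin\theta$, we conclude that
$$b^*>b',\qquad q^*<q'.$$

### 5.3 Concentration

Let $F(z)$ be $\Re z$ or $|z|$, and let $\bar F$ be $b^*$ or $m^*$ respectively. Start the walk at a fixed point within $O(\ell)$ of the axis. W.o.p. its first $L$ steps have length at most $\ell$, so $H_j=O(\ell)$ for $j\le L$ by (8).

Put $j_0=\lceil\ell^2\rceil$ and, for $j\ge j_0$, put $F_j=\mathbb E[F(\Delta_j)\mid x_0,\dots,x_{j+1-j_0}]$. On the event above, Harris's theorem gives $F_j=\bar F+O(e^{-c\ell^2})$ for $j_0\le j\le L$.

Along each residue class modulo $j_0$, the variables $F(\Delta_j)-F_j$ are martingale differences with uniformly Gaussian conditional tails. The sub-Gaussian Azuma inequality gives, w.o.p.,
$$\sum_{j<k}F(\Delta_j)=k\bar F+\tilde O(\sqrt k)\qquad(k\le L).$$

Now return to the intensity $\rho$, and put $k_0=\lfloor L^{2/3}/\ell^2\rfloor$. We claim that w.o.p., whenever $k\le k_0$ and the first $k$ steps have length at most $\ell$,
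$$\sum_{j<k}F(\Delta_j)=\bar F\sum_{j<k}\rho(x_j)^{-1/2}+\tilde O(L^{1/3}).\tag{9}$$
If $S$ has constant intensity $\rho_0=\rho(x_0)$, this follows by scaling, because $\sqrt{k_0}$ and $k_0^2\ell/L$ are at most $L^{1/3}$.

Failure of (9) depends only on the points in a box of size $O(k_0\ell)\times O(\ell)$. On this box, the likelihood ratio of intensity $\rho$ to intensity $\rho_0$ has second moment
$$\exp\int\frac{(\rho-\rho_0)^2}{\rho_0}\le\exp\big(Ck_0^3\ell^4/L^2\big)\le C.$$
Cauchy–Schwarz proves the claim. By the Mecke formula, it holds w.o.p. for all starting points in $S\cap3B$ within $2\ell$ of the axis simultaneously.

### 5.4 The whole path

Fix $\hat t$ in the net, and apply (9) to each of the $p$ axes through $\hat t$ in a border direction. Take any $s,t\in B$ with $|t-\hat t|\le1/L$.

Parts (a) and (b) of Lemma 3 used only $p\ge6$. Let $M$ be the first index with $|t-x_M|<\ell^2$. The $\tilde O(1)$ later steps can be ignored. Let $J$ be the first index with $u_J\ne u_0$, or $M$ if there is no such index below $M$. Write $\Sigma(i,k)=\sum_{i\le j<k}\rho(x_j)^{-1/2}$.

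**First phase.** Before time $J$ all cones are parallel, so the angle in the proof of Lemma 3(c) is at most $\theta$. Hence Lemma 4 holds with the extra restriction $k\le J$. Apply it to the coordinates of $z-\sigma(x)\hat u(x)$ and to $|z|-m_1\rho(x)^{-1/2}$. We get
$$x_k=s+bu_0\,\Sigma(0,k)+\tilde O(\sqrt L),\qquad\sum_{j<k}|\Delta_j|=m_1\Sigma(0,k)+\tilde O(\sqrt L)\tag{10}$$
for $k\le\min(J,L\ell)$. This forces $J\le CL$.

So $x_J$ is within $\tilde O(\sqrt L)$ of the line $s+\mathbb Ru_0$. It is also within $\ell^2$ of the boundary of $t-u_0K$. That boundary is a Lipschitz graph over the direction perpendicular to $u_0$, and it meets the line at $I$. Hence $x_J=I+\tilde O(\sqrt L)$.

**Second phase.** If $J<M$, then $x_J$ is within $\ell$ of a boundary ray $t-\mathbb R_+\omega$, where $|\omega|=1$. A far step starting within $\ell$ of this ray uses the adjacent cone that points across it. So the step ends within $\ell$ of the ray, and this continues until time $M$.

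Cut this part of the path at its $\tilde O(1)$ irregular steps. Each resulting run is a sliding walk along the axis $\hat t+\mathbb R\omega$. Cut each run into blocks of $k_0$ steps and a remainder. By (9), each full block advances by at least $ck_0$, so there are $\tilde O(L^{1/3})$ blocks. Summing (9) gives, for $J\le k\le M$,
$$x_k=x_J+b^*\omega\,\Sigma(J,k)+\tilde O(L^{2/3}),\qquad\sum_{J\le j<k}|\Delta_j|=m^*\Sigma(J,k)+\tilde O(L^{2/3}).\tag{11}$$
In particular, $M-J\le CL$.

**Conclusion.** We have $x_J=I+\tilde O(\sqrt L)$ and $x_M=t+O(\ell^2)$. Eliminating $\Sigma$ from (10) and (11) shows that the length is
$$q|I-s|+q^*|t-I|+\tilde O(L^{2/3}).$$

The first equations in (10) and (11) are Euler schemes for $\dot\gamma=bu_0/\sqrt{\rho(\gamma)}$ and $\dot\gamma=b^*\omega/\sqrt{\rho(\gamma)}$. By Gronwall's inequality, the two phases stay within $\tilde O(L^{2/3})$ of the solutions started at $s$ and at $I$ respectively. These solutions move along lines at speeds bounded below. So the positions of $x_J$ and $x_M$ determine the durations of the phases to the same accuracy.

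If $I$ lies on the ray $t-\mathbb R_+\omega$, these solutions trace the two legs of $\gamma$, with $b^*$ in place of $b'$. If $I$ lies on the other boundary ray, or if $J=M$, then $|t-I|=\tilde O(\sqrt L)$. In that case the second leg and the second phase both stay within $\tilde O(\sqrt L)$ of $t$. Either way, the position error is $\tilde O(L^{2/3})$. Undoing the scaling gives the corrected theorem.

Finally, take $f\equiv1$ and $t-s$ in a border direction, so that $I=s$. The limiting speed is $b^*\ne b'$, and the limiting length is $q^*|t-s|\ne q'|t-s|$. So both original statements fail. ∎

Since $q^*<q'$, the upper bounds on Yao-graph distances deduced in [1] remain valid.
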